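\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The $\bar\partial$ soliton gas of the focusing nonlinear Schr\"odinger
equation and its elliptic tail by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

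\begin{document}
\maketitle

\begin{abstract}
Bertola, Grava and Orsatti proved that the $\bar\partial$-problem of a focusing NLS
soliton gas is always solvable, its $\tau$-function being a positive limit of
$N$-soliton determinants. For an analytic density on an ellipse they proved that the
initial datum decays at $+\infty$ and approaches a $\dn$ wave at $-\infty$, both at an
exponential rate. We give short, self-contained proofs of the two theorems. The first
follows from one linear system, valid for discrete and continuous spectra alike. For the
second we replace the matrix steepest descent analysis by a Fourier expansion on a
cylinder. Up to an exponentially small term the modes decouple, each of them contributes
one hyperbolic secant, and these add up to the $\dn$ wave.
\end{abstract}

\section{Introduction}

This note concerns solutions of the focusing nonlinear Schr\"odinger (NLS) equation
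\begin{equation}\label{NLS}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0
\end{equation}
made of infinitely many solitons. Each soliton corresponds to an eigenvalue of the
Zakharov--Shabat operator \cite{ZS}. When the eigenvalues fill arcs, the inverse problem
is a Riemann--Hilbert problem, as in the work on the KdV and modified KdV gases
\cite{GGJM,GGJMM}. When they fill a region of the plane, it is a $\bar\partial$-problem
\cite{BGO1,BGO2,BGO}.

Let $\D$ be a compact domain in the open upper half-plane $\C_+$ and let
$\beta:\D\to\C$ be continuous. We write $\ov\D$ for the mirror image of $\D$ in the real
axis, $F^*(z)=\ov{F(\bar z)}$, and $\theta=i(zx+z^2t)$ with $x,t\in\R$. One seeks a
continuous $2\times2$ matrix $\Gamma(z)$ such that, in the sense of distributions,
\begin{equation}\label{dbar}
\bar\partial\Gamma=\Gamma
\begin{pmatrix}0&-(\beta^*)^2e^{-2\theta}\mathbf 1_{\ov\D}\\
\beta^2e^{2\theta}\mathbf 1_{\D}&0\end{pmatrix},
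\qquad \Gamma(z)=\mathbb I+O(z^{-1})\quad(z\to\infty).
\end{equation}
The soliton gas is $\psi(x,t)=2i\lim_{z\to\infty}z\,\Gamma_{12}(z)$.

Bertola, Grava and Orsatti \cite{BGO} proved two theorems about \eqref{dbar}. For
solvability, they convert the $N$-soliton determinant into a determinant of Hankel
operators, pass to the limit, convert back, and apply the resolvent theory of
\cite{BGO2}. For the asymptotics when $\D$ is an ellipse, they use the Deift--Zhou method
\cite{DZ}: two scalar conjugations, the opening of lenses, a matrix parametrix built from
theta functions and the Abel map, a modification of the lenses at the endpoints, and
small-norm theory. The later treatments known to us keep this scheme; see \cite{YGW} for
spectra on general segments and \cite{WW} for the derivative NLS equation. The scattering
theory of such step-like data is developed in \cite{GJZZ1,GJZZ2}.

We reprove both theorems in full.
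\begin{itemize}
\item Theorem~\ref{thm1} is \cite[Theorem 3.2]{BGO}: the $N$-soliton $\tau$-functions
converge to a positive Fredholm determinant, and \eqref{dbar} is solvable. We keep the
kernel fixed and let only the measure depend on $N$. Hankel operators and the theory of
\cite{BGO2} are then unnecessary.
\item Theorem~\ref{thm2} is \cite[Theorem 4.1]{BGO}: for an ellipse with foci
$i\alpha_1,i\alpha_2$, the function $\psi(x,0)$ is exponentially small at $+\infty$, and
at $-\infty$ it is exponentially close to a unimodular multiple of
$(\alpha_1+\alpha_2)\dn((\alpha_1+\alpha_2)(x-x_0);m)$. The main simplification is here.
We expand a single row of $\Gamma$ in a Fourier series and solve two linear equations for
each mode. No lenses, parametrix, theta functions or singular integral operators are
used, and the error is bounded by a geometric series.
\end{itemize}

Several ingredients come from earlier work. Positivity rests on writing the Cauchy kernel
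as a Gram kernel, as in \cite{KM,BGO}. Measures are used to treat discrete and continuous
KdV spectra together in \cite{Ryb}. The reduction of the ellipse to its focal segment is
the soliton shielding of \cite{BGO1,BGO}. The function $G$ of Lemma~\ref{lemG} does the
job of the $g$- and $f$-functions of \cite{BGO}, and its sign property is proved by the
same minimum principle. That square-root endpoints need no local analysis was observed in
\cite{GGJMM}. The expansion of an elliptic wave as a sum of solitary waves is classical
\cite{KB,Boyd}. The two proofs quote only textbook facts, chiefly on determinants
\cite{Simon} and elliptic functions \cite{WhW}.

Section~\ref{sec2} derives the linear system, Section~\ref{sec3} solves it, and
Section~\ref{sec4} treats the ellipse. Appendix~\ref{app} checks that our constants agree
with the theta-function formula of \cite{BGO}.

\section{The $N$-soliton problem and the $\bar\partial$-problem as one linear system}
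\label{sec2}

Let $\mathcal A$ be the area of $\D$. For each $N$ take distinct eigenvalues
$z_1,\dots,z_N\in\D$ with norming constants $c_j=\frac{\mathcal A}{\pi N}\beta(z_j)^2$.
The eigenvalues \emph{accumulate uniformly} on $\D$ if
\begin{equation}\label{weak}
\mu_N:=\frac{\mathcal A}{\pi N}\sum_{j=1}^N\delta_{z_j}\ \longrightarrow\
\mu_\infty:=\frac1\pi\mathbf 1_\D\dd^2z\qquad\text{weakly}.
\end{equation}
The $\tau$-function of the $N$-soliton solution $\psi_N$ is
\begin{equation}\label{tauN}
\tau_N=\det(\mathbb I+\Phi_N\ov{\Phi_N}),\qquad
(\Phi_N)_{jk}=\frac{\sqrt{c_j}\,\ov{\sqrt{c_k}}\;e^{\theta(z_j)-\theta(\bar z_k)}}
{i(z_j-\bar z_k)} .
\end{equation}
The signs of the roots do not affect $\tau_N$, and we take
$\sqrt{c_j}=\sqrt{\mathcal A/(\pi N)}\,\beta(z_j)$.

Put $b=\beta e^{\theta}$. For a finite positive measure $\mu$ on $\D$ and constants
$f_\infty,g_\infty$, consider the equations
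\begin{equation}\label{row}
f(z)=f_\infty+\int\frac{b(w)^2g(w)}{z-w}\dd\mu(w),\qquad
g(z)=g_\infty-\int\frac{\ov{b(w)}^{\,2}f(\bar w)}{z-\bar w}\dd\mu(w).
\end{equation}
For $\mu=\mu_\infty$ and $(f_\infty,g_\infty)=(1,0)$ or $(0,1)$, they say exactly that
$(f,g)$ is the first or second row of a solution of \eqref{dbar}. This follows from
$\bar\partial(\pi z)^{-1}=\delta_0$ and Liouville's theorem. For $\mu=\mu_N$ they are the
residue conditions that define the $N$-soliton solution.

Let $P$ be the operator on $L^2(\mu)$ with kernel $P(z,w)$ below, let $\ov P$ have the
complex conjugate kernel, and define $\K_\mu$ on $L^2(\mu)\oplus L^2(\mu)$ by
\begin{equation}\label{PK}
P(z,w)=\frac{i\,b(z)\ov{b(w)}}{z-\bar w},\qquad
\K_\mu=-i\begin{pmatrix}0&P\\ \ov P&0\end{pmatrix}.
\end{equation}
The kernel is continuous on $\D\times\D$. In terms of $\varphi_1(w)=b(w)g(w)$ and
$\varphi_2(w)=-\ov{b(w)}f(\bar w)$, $w\in\D$, equations \eqref{row} give
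\begin{equation}\label{system}
(\id-\K_\mu)\begin{pmatrix}\varphi_1\\ \varphi_2\end{pmatrix}
=\begin{pmatrix}g_\infty b\\ -f_\infty\bar b\end{pmatrix}.
\end{equation}
Conversely, an $L^2$ solution of \eqref{system} has a continuous representative, and
\[
f(z)=f_\infty+\int\frac{b(w)\varphi_1(w)}{z-w}\dd\mu(w),\qquad
g(z)=g_\infty+\int\frac{\ov{b(w)}\varphi_2(w)}{z-\bar w}\dd\mu(w)
\]
then solve \eqref{row}. For $\mu=\mu_\infty$ these are Cauchy transforms of bounded
functions, so they are continuous on $\C$. Hence \eqref{dbar} has a unique solution as
soon as $\id-\K_{\mu_\infty}$ is invertible. The potential $2i\lim zg(z)$ obtained from
the first row is
\begin{equation}\label{psi}
\psi=-2i\int \mathbf b^T(\id-\K_\mu)^{-1}\mathbf b\dd\mu,\qquad
\mathbf b=(0,\bar b)^T .
\end{equation}

\section{Positivity and convergence of the Fredholm determinant}\label{sec3}

Reflect the second copy of $\D$ onto $\ov\D$. Then $\K_{\mu_\infty}$ becomes the
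integrable operator $\K$ of \cite{BGO}, which acts on $L^2(\D\cup\ov\D,\mathrm d^2z)$
with kernel
\[
\frac{\beta(z)\beta^*(w)e^{\theta(z)-\theta(w)}\mathbf 1_\D(z)\mathbf 1_{\ov\D}(w)
-\beta^*(z)\beta(w)e^{\theta(w)-\theta(z)}\mathbf 1_{\ov\D}(z)\mathbf 1_\D(w)}
{\pi(z-w)} .
\]
The $\tau$-function of \eqref{dbar} is the Hilbert--Carleman determinant
$\tau=\det_2(\id-\K)$.

\begin{theorem}\label{thm1}
For all $x,t\in\R$ the operator $\K$ is of trace class, $\tau=\det(\id-\K)\ge1$, and the
$\bar\partial$-problem \eqref{dbar} has a unique solution. If \eqref{weak} holds, then
$\tau_N\to\tau$ uniformly for $(x,t)$ in compact sets.
\end{theorem}

\begin{proof}
Let $\mu$ be any finite positive measure on $\D$. Since
$i/(z-\bar w)=\int_0^\infty e^{izs}\,\ov{e^{iws}}\dd s$, we have $P=LL^\dagger$, where
$L:L^2(0,\infty)\to L^2(\mu)$ has the square-integrable kernel $b(z)e^{izs}$. So $P$ is
nonnegative and of trace class, and so is its complex conjugate $\ov P$. Thus $\K_\mu$ is
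of trace class. Its diagonal blocks vanish, so its trace is zero and $\det_2=\det$. By a
Schur complement and cyclicity of the determinant,
\begin{equation}\label{pos}
\det(\id-\K_\mu)=\det(\id+P\ov P)=\det(\id+L^\dagger\ov PL)\ge1,
\end{equation}
because $L^\dagger\ov PL\ge0$. Therefore $\id-\K_\mu$ is invertible, and
Section~\ref{sec2} gives the unique solution of \eqref{dbar}.

For $\mu=\mu_N$ the matrix of $P$ is $-\Phi_N$, so \eqref{pos} equals $\tau_N$. View
$\K_\mu$ as a scalar integral operator on two disjoint copies of $\D$, each carrying
$\mu$. Its kernel $k$ is jointly continuous in $(z,w,x,t)$ and does not depend on $\mu$.
Fredholm's expansion reads
\[
\det(\id-\K_\mu)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\big[k(w_i,w_j)\big]_{i,j=1}^n
\dd\mu(w_1)\cdots\mathrm d\mu(w_n).
\]
Take $\mu=\mu_N$ and let $(x,t)$ range over a compact set. By Hadamard's inequality the
$n$-th term is at most $C^nn^{n/2}/n!$ in modulus, with $C$ independent of $N,x,t$. By
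\eqref{weak} it converges to the corresponding term for $\mu_\infty$. The convergence is
uniform in $(x,t)$, because the integrands form a compact set of continuous functions.
Hence $\tau_N\to\tau$ uniformly.
\end{proof}

\begin{remark}
The potentials converge as well. By \eqref{psi}, adding the rank-one kernel
$\mathbf b(z)\mathbf b(w)^T$ to $\id-\K_\mu$ multiplies its determinant by $1-\psi/(2i)$.
All the kernels extend to entire functions of $(x,t)$, and the last step of the proof
applies to both determinants on compact subsets of $\C^2$. So $\tau_N\to\tau$ and
$\psi_N\to\psi$ locally uniformly on $\R^2$, with all derivatives. Equation \eqref{NLS}
and the $N$-soliton identity $|\psi_N|^2=\partial_x^2\log\tau_N$ (see \cite{BJM})
therefore pass to the limit. In particular $|\psi|^2=\partial_x^2\log\tau$.
\end{remark}

\section{Step-like initial data generated by an ellipse}\label{sec4}

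From now on $t=0$, and $\D\subset\C_+$ is the solid ellipse with foci
$i\alpha_1,i\alpha_2$, where $0<\alpha_1<\alpha_2$, and semi-major axis $\rho$. We assume
that $\beta$ is holomorphic inside $\D$ and has no zero on the segment
$\I=[i\alpha_1,i\alpha_2]$. The absence of zeros is also required in
\cite[Assumption 4.3]{BGO}. Put
\[
y_0=\frac{\alpha_1+\alpha_2}2,\quad c=\frac{\alpha_2-\alpha_1}2,\quad
\kappa=\frac{2\rho\sqrt{\rho^2-c^2}}{c^2},\quad
a(z)=\sqrt{(z-i\alpha_1)(z-i\alpha_2)},
\]
where $a$ is holomorphic off $\I$ and $a\sim z$ at infinity. At the boundary point
$z=iy_0+\sqrt{\rho^2-c^2}\cos s+i\rho\sin s$ we have
$a=\rho\cos s+i\sqrt{\rho^2-c^2}\sin s$. Consequently
\[
\bar z=S(z):=-iy_0+(1-2\rho^2/c^2)(z-iy_0)+\kappa\,a(z)\qquad\text{on }\partial\D .
\]
Let $(f,g)$ be the first row of $\Gamma$, and set
\[
T_1=f+\mathbf 1_\D\,(S-\bar z)\,\beta^2e^{2izx}g,\qquad
T_2=g-\mathbf 1_{\ov\D}\,(S^*-\bar z)\,(\beta^*)^2e^{-2izx}f .
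\]
These functions are continuous across the two ellipses. By \eqref{dbar}, $g$ and
$f-\bar z\beta^2e^{2izx}g$ are holomorphic inside $\D$, while $f$ and
$g+\bar z(\beta^*)^2e^{-2izx}f$ are holomorphic inside $\ov\D$. Hence $T_1,T_2$ are
holomorphic off $\I\cup\ov\I$, and
\begin{equation}\label{T}
\begin{aligned}
&T_2\ \text{ and }\ T_1-\kappa\,a\,\beta^2e^{2izx}\,T_2
&&\text{are holomorphic inside }\D,\\
&T_1\ \text{ and }\ T_2+\kappa\,a^*(\beta^*)^2e^{-2izx}\,T_1
&&\text{are holomorphic inside }\ov\D,\\
&T_1\to1,\qquad 2iz\,T_2\to\psi(x,0)&&\text{as }z\to\infty .
\end{aligned}
\end{equation}
Equivalently, $(T_1,T_2)$ is the first row of a bounded solution of
\cite[Problem 4.1]{BGO}. Its jumps (left value minus right value) are $-re^{2izx}T_2$ for
$T_1$ on $\I$, and $r^*e^{-2izx}T_1$ for $T_2$ on $\ov\I$, where $r=2\kappa|a|\beta^2$.
The passage from $(f,g)$ to $(T_1,T_2)$ can be reversed, so the two problems define the
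same potential.

\subsection{Asymptotics of the initial datum}

Let $m=4\alpha_1\alpha_2/(\alpha_1+\alpha_2)^2$, and let $K=K(m)$ and $K'=K(1-m)$ be the
complete elliptic integrals of the first kind. The function $W=2\kappa\,a^*\beta^2$ is
holomorphic and zero-free near $\I$. Define
\begin{equation}\label{x0}
x_0=\frac1\pi\int_{\alpha_1}^{\alpha_2}
\frac{\log|W(iy)|\dd y}{\sqrt{(y^2-\alpha_1^2)(\alpha_2^2-y^2)}} .
\end{equation}

\begin{theorem}\label{thm2}
There are constants $c_\pm>0$ and $\phi_\infty\in\R$ such that
\[
\psi(x,0)=\begin{cases}
O(e^{-c_+x}),&x\to+\infty,\\[2pt]
-ie^{2i\phi_\infty}(\alpha_1+\alpha_2)\dn\big((\alpha_1+\alpha_2)(x-x_0);m\big)
+O(e^{c_-x}),&x\to-\infty .
\end{cases}
\]
\end{theorem}

The first line is immediate. If $d=\min_\D\im z$, then $b=O(e^{-dx})$ and $\|\K\|\to0$ as
$x\to+\infty$, so \eqref{psi} gives $\psi=O(e^{-2dx})$. The second line takes three
steps:
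\begin{itemize}
\item we map the complement of $\I\cup\ov\I$ onto a cylinder;
\item we remove the factor $We^{2izx}$ by a scalar function $G$;
\item we solve for the Fourier coefficients.
\end{itemize}

\paragraph{Passage to the cylinder.}
Put
\[
A=\frac{\pi(\alpha_1+\alpha_2)}{2K'},\qquad h=\frac{\pi K}{2K'} .
\]
The Schwarz--Christoffel integral $\xi=A\int_\infty^z\mathrm dz/(aa^*)$ maps the Riemann
sphere slit along $\I\cup\ov\I$ conformally onto the cylinder
$\{|\im\xi|<h\}/2\pi\Z$, and $\C_+\setminus\I$ onto its upper half. Its inverse is the
Jacobi function $z(\xi)=-\alpha_2\cs(\alpha_2\xi/A;\,1-\alpha_1^2/\alpha_2^2)$. The
dimensions of the cylinder follow from Landen's identities
$K(\alpha_1^2/\alpha_2^2)=\alpha_2K/(\alpha_1+\alpha_2)$ and
$K(1-\alpha_1^2/\alpha_2^2)=2\alpha_2K'/(\alpha_1+\alpha_2)$; see
\cite[Ch.~XXII]{WhW}. The function $z(\xi)$ is odd, $2\pi$-periodic and real on $\R$, and
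\begin{equation}\label{z}
z(\pm2ih-\xi)=z(\xi),\qquad Az'=aa^*,\qquad z(\xi)=-A/\xi+O(\xi)\quad(\xi\to0).
\end{equation}
We regard functions of $z$ as functions of $\xi$. One period of the line $\im\xi=h$
covers $\I$ twice. Writing $\langle\cdot\rangle$ for the mean over this line, we have
\begin{equation}\label{means}
\langle\log|W|\rangle=Ax_0,\qquad \langle z\rangle=iA/2 .
\end{equation}
The first formula is \eqref{x0}. For the second, integrate the odd function $z(\xi)$
around the rectangle with vertices $\pm\pi\pm ih$, which contains one pole, of residue
$-A$.

Fix $\delta\in(0,h/2)$ so small that $z$ maps the strip $\Sigma=\{|\im\xi-h|<2\delta\}$
into a simply connected open subset of $\D$ on which $\beta\ne0$. Fix a branch of $\log W$
on that set. By \eqref{z}, a holomorphic function of $z$ on that set becomes a
holomorphic function on $\Sigma$, invariant under $\xi\mapsto2ih-\xi$. This applies to
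$a^*$ and to both functions in the first line of \eqref{T}. On the other hand
$a=Az'/a^*$ continues to $\Sigma$ and changes sign under this reflection. The same holds
at the lower edge, with $a$ and $a^*$ exchanged. Therefore $U=a^*T_1$ and $V=aT_2$
continue to $2\pi$-periodic functions on $|\im\xi|<h+2\delta$, holomorphic except for
simple poles of $U$ at $2\pi\Z$, and \eqref{T} gives
\begin{equation}\label{UV}
\begin{aligned}
U(\xi)-U(2ih-\xi)&=We^{2izx}\,V(\xi),&&\xi\in\Sigma,\\
V(\xi)-V(-2ih-\xi)&=-W^*e^{-2izx}\,U(\xi),&&\bar\xi\in\Sigma .
\end{aligned}
\end{equation}

\paragraph{The function $G$.}
Put $\ell=h-\delta$.

\begin{lemma}\label{lemG}
For each $x\in\R$ there is a function $G$, holomorphic in $|\im\xi|<h+2\delta$ and real
on $\R$, with the following properties.
\begin{enumerate}
\item $e^{i(G(\xi)+G(2ih-\xi))}=We^{2izx}$ in $\Sigma$.
\item $G(\xi+2\pi)=G(\xi)+2\pi\nu$ with $2h\nu=A(x-x_0)$, and $\gamma=G(0)$ does not
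depend on $x$.
\item The function $E(\xi)=e^{i(G(\xi)-G(2ih-\xi))}$ satisfies
$\eta:=\sup_{\im\xi=\ell}|E|=O(e^{c_-x})$ as $x\to-\infty$, for some $c_->0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be either $z$ or $\frac1{2i}\log W$. Then $\Lambda(ih+s)$ is even,
$2\pi$-periodic and holomorphic for $|\im s|<2\delta$. So
$\Lambda(ih+s)=\sum_{n\ge0}\lambda_n\cos ns$ with
$\limsup|\lambda_n|^{1/n}\le e^{-2\delta}$. The series
\[
G_\Lambda(\xi)=\re\lambda_0+\im\lambda_0\,\frac\xi h
+\sum_{n\ge1}\Big(\re\lambda_n\,\frac{\cos n\xi}{\cosh nh}
+\im\lambda_n\,\frac{\sin n\xi}{\sinh nh}\Big)
\]
converges for $|\im\xi|<h+2\delta$ and is real on $\R$. Term by term,
$G_\Lambda(ih+s)+G_\Lambda(ih-s)=2\Lambda(ih+s)$. Call the series $G_1$ for $\Lambda=z$
and $G_0$ for $\Lambda=\frac1{2i}\log W$, and put $G=xG_1+G_0$. This gives (1), and
\eqref{means} gives the value of $\nu$. Since $z$ is purely imaginary on $\im\xi=h$, all
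its coefficients $\lambda_n$ are purely imaginary. Hence $G_1(0)=0$, which completes (2),
and also $\im G_1=\im z$ on $\im\xi=h$.

The function $p=\im(z-G_1)$ is harmonic and periodic in $0<\im\xi<h$, and it vanishes on
the upper edge. Its lower limit at every real point is nonnegative, because $\im z>0$ and
$G_1$ is real on $\R$. It is unbounded near $\xi=0$, hence not constant. By the minimum
principle $p>0$. Now $G_1(\xi)-G_1(2ih-\xi)=-2(z-G_1)$, so on $\im\xi=\ell$ we have
$|E|\le Ce^{2xp}$, where $C$ depends only on $G_0$. This gives (3) with
$c_-=2\min_{\im\xi=\ell}p$.
\end{proof}

Set $u=e^{i(\gamma-G)}U$ and $v=e^{i(\gamma+G)}V$. By property (1) and its complex
conjugate, \eqref{UV} becomes
\begin{equation}\label{uv}
\begin{aligned}
v(\xi)+u(2ih-\xi)&=E(\xi)\,u(\xi),&&\im\xi=\ell,\\
v(-2ih-\xi)-u(\xi)&=E^*(\xi)\,v(\xi),&&\im\xi=-\ell .
\end{aligned}
\end{equation}
The functions $e^{i\nu\xi}u$ and $e^{-i\nu\xi}v$ are $2\pi$-periodic. By \eqref{T} and
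\eqref{z},
\begin{equation}\label{norm}
\operatorname*{Res}_{\xi=0}u=-A,\qquad \psi(x,0)=2i\,e^{-2i\gamma}\,v(0).
\end{equation}

\paragraph{Fourier coefficients and proof of Theorem~\ref{thm2}.}
Write $[F]_y=\frac1{2\pi}\int_{-\pi}^{\pi}F(s+iy)\dd s$. For $k\in\nu+\Z$ define
\[
v_k=[v\,e^{-ik\xi}]_y\quad(|y|<h+2\delta),\qquad
u_k=[u\,e^{ik\xi}]_y\quad(0<y<h+2\delta).
\]
The integrands are periodic, so by Cauchy's theorem these numbers do not depend on $y$.
Moving the line below the pole of $u$ gives $[u\,e^{ik\xi}]_{-\ell}=u_k-iA$.

Multiply the two equations \eqref{uv} by $e^{-ik\xi}$ and $e^{ik\xi}$ respectively, and
take means. Substituting $\xi\mapsto\pm2ih-\xi$ in the reflected terms, we obtain
\[
v_k+e^{2kh}u_k=\varepsilon_k^+,\qquad e^{2kh}v_k-u_k=-iA+\varepsilon_k^-,
\]
where $\varepsilon_k^+=[Eu\,e^{-ik\xi}]_{\ell}$ and
$\varepsilon_k^-=[E^*v\,e^{ik\xi}]_{-\ell}$. Hence
\begin{equation}\label{modes}
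v_k=\frac{-iA+\varepsilon_k^-+e^{-2kh}\varepsilon_k^+}{2\cosh 2kh},\qquad
u_k=\frac{\varepsilon_k^++e^{-2kh}(iA-\varepsilon_k^-)}{2\cosh 2kh}.
\end{equation}

We show that the terms $\varepsilon_k^\pm$ are negligible. Let
\[
X=\max\Big\{\sup_{\im\xi=\ell}|u|,\ \sup_{\im\xi=-\ell}|v|\Big\},
\]
which is finite because $|u|$ and $|v|$ are periodic. Then
$|\varepsilon_k^\pm|\le\eta Xe^{k\ell}$, and \eqref{modes} gives
\[
|u_k|,\ |v_k|\le\omega_k\,(A+\eta Xe^{k\ell}),\qquad
\omega_k:=\frac{1+e^{-2kh}}{2\cosh2kh}\le2\min(1,e^{-2kh}).
\]
Since $0<\ell<h$, the sums $\sum_k\omega_ke^{k\ell}$ and $\sum_k\omega_ke^{2k\ell}$ are
dominated by geometric series in both directions. They are bounded by a constant $C$
that depends on $h$ and $\ell$ but not on $\nu$. The expansions
$u=\sum u_ke^{-ik\xi}$ on $\im\xi=\ell$ and $v=\sum v_ke^{ik\xi}$ on $\im\xi=-\ell$ now
yield
\[
X\le C(A+\eta X).
\]
For large negative $x$ we have $C\eta\le\frac12$, so $X\le2CA$. By \eqref{modes}, $v_k$
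differs from $-\frac{iA}2\sech2kh$ by at most $\omega_k\eta Xe^{k\ell}$, and these errors
sum to $O(\eta)$. Inserting $v(0)=\sum v_k$ into \eqref{norm}, with $k=\nu+n$, we get
\begin{equation}\label{lattice}
\psi(x,0)=e^{-2i\gamma}\sum_{n\in\Z}A\sech\big(A(x-x_0)+2hn\big)+O(e^{c_-x}).
\end{equation}

It remains to apply the classical identity
\[
\dn(s;m)=\frac{\pi}{2K'}\sum_{n\in\Z}\sech\frac{\pi(s+2nK)}{2K'} .
\]
To verify it, note that both sides have period $2K$ and change sign under
$s\mapsto s+2iK'$. Up to these shifts, each has just one pole, at $iK'$, which is simple
with residue $-i$. Their difference is therefore a constant that changes sign, so it is
zero. Taking $s=(\alpha_1+\alpha_2)(x-x_0)$ turns \eqref{lattice} into the second line of
Theorem~\ref{thm2}, with $\phi_\infty=\pi/4-\gamma$. \hfill$\square$

\begin{remark}
Replacing $\beta$ by $\beta e^{iz^2t}$ gives the same statement at any fixed time $t$.
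The position $x_0$ does not change, since $z^2$ is real on $\I$.
\end{remark}

\appendix
\section{The theta-function form of Theorem~\ref{thm2}}\label{app}

Let $\vartheta(s)=\sum_{n\in\Z}e^{-\pi n^2K'/K+2\pi ins}$ and $\sqrt R=aa^*$. In
\cite[Theorem 4.1]{BGO} the leading term is
\begin{equation}\label{theta}
-ie^{2i(g_\infty x+\phi_\infty)}(\alpha_2-\alpha_1)\,
\frac{\vartheta(0)\,\vartheta(\epsilon+\frac12)}{\vartheta(\frac12)\,\vartheta(\epsilon)},
\qquad \epsilon=\frac{\Omega x-i\Delta}{2\pi},\qquad
\Omega=-\frac{\pi(\alpha_1+\alpha_2)}K,
\end{equation}
where $g_\infty$ and $\phi_\infty$ here denote real constants, and
\[
\Delta=-\frac{i(\alpha_1+\alpha_2)}{2K}\left[
\int_{i\alpha_1}^{i\alpha_2}\frac{\log r}{\sqrt R_+}\dd\zeta
-\int_{-i\alpha_2}^{-i\alpha_1}\frac{(\log r)^*}{\sqrt R_+}\dd\zeta\right].
\]
We check that this is our leading term, with $g_\infty=0$.

Let $x_1$ be given by \eqref{x0} with $r$ in place of $W$. The left boundary value
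$\sqrt R_+$ equals $-i|R|^{1/2}$ on $\I$ and $i|R|^{1/2}$ on $\ov\I$. So the bracket
equals $-2\pi x_1$, and $2K\epsilon=-(\alpha_1+\alpha_2)(x-x_1)$.

On $\I$ we have $|W|=|r|\,|a^*/a|$. The function $a/a^*$ is holomorphic and zero-free in
$|\im\xi|<h$ and unimodular on $\R$, and its argument increases by $2\pi$ over a period.
Hence $e^{-i\xi}a/a^*$ has a periodic holomorphic logarithm, whose real part has mean
zero on every horizontal line. Letting $\im\xi\to h$, as in Jensen's formula, gives
$\langle\log|a^*/a|\rangle=h$. Therefore
\[
x_0=x_1+\frac hA=x_1+\frac K{\alpha_1+\alpha_2},\qquad
(\alpha_1+\alpha_2)(x-x_0)=-(2K\epsilon+K).
\]
Finally, $\dn$ is even, $(\alpha_1+\alpha_2)\sqrt{1-m}=\alpha_2-\alpha_1$, and
\cite[Ch.~XXII]{WhW}
\[
\dn(2K\epsilon+K;m)=\frac{\sqrt{1-m}}{\dn(2K\epsilon;m)}
=\sqrt{1-m}\;\frac{\vartheta(0)\,\vartheta(\epsilon+\frac12)}
{\vartheta(\frac12)\,\vartheta(\epsilon)} .
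\]
This identifies \eqref{theta} with the leading term in Theorem~\ref{thm2}.

\end{document}
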